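\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amssymb, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gsm}{g^{\mathrm{sm}}}
\newcommand{\gtop}{g^{\mathrm{top}}}
\newcommand{\gh}{g^{h}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\title{Deep slice knots with prescribed collar genus}
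\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K40 (Primary), 57K10 (Secondary)}

\begin{document}

\begin{abstract}
A knot in the boundary $Y$ of a 4-manifold $X$ is \emph{deep slice} if it bounds a disk in $X$ but not in the collar $Y \times I$. Klug and Ruppik found such a knot in every 4-manifold built from a 0-handle and 2-handles. We allow 1-handles as well, and we measure depth by the minimal topological and smooth genus of the knot in the collar.

If $Y$ is neither $S^3$ nor a connected sum of copies of $S^1 \times S^2$, we show that every pair $0 \le a \le b$ occurs as the two collar genera of a null-homotopic knot that is smoothly slice in $X$. For the remaining boundaries both genera are still unbounded, unless $X$ is a homotopy 1-handlebody. In particular, a Stein domain has a deep slice knot if and only if it is not $\natural^k S^1 \times B^3$.

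For locally flat slice disks we treat all simply connected 4-manifolds, with no assumption on handles.
\end{abstract}

\maketitle

\section{Overview}

One could hope to recognize a homotopy 4-ball as exotic by finding a knot that bounds a smooth disk in it, but no smooth disk near its boundary. With this in mind, Klug and Ruppik \cite{KR} call a knot $K$ in the boundary $Y$ of a smooth 4-manifold $X$ \emph{shallow slice} if it bounds a smooth disk in $Y \times I$. They call it \emph{deep slice} if it bounds a smooth disk in $X$ and is not shallow slice. A homotopically essential knot is never shallow, so the interesting examples are null-homotopic in $Y$. Their main theorem \cite[Thm.\ 3.1]{KR} provides such an example whenever $X$ consists of one 0-handle and at least one 2-handle.

It is natural to ask which other 4-manifolds have deep slice knots, and how far from shallow these knots can be. We make the second question precise as follows.

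\begin{definition}[Collar genera]
Let $K$ be a null-homologous knot in a closed 3-manifold $Y$. We write $\gsm(K)$ and $\gtop(K)$ for the minimal genus of a smooth, respectively locally flat, surface in $Y \times I$ with boundary $K \times \{1\}$. We write $\gh(K)$ for the minimal genus of a locally flat surface bounded by $K$ in any topological $h$-cobordism that has $Y$ as one end. Thus
\[ 0 \le \gh(K) \le \gtop(K) \le \gsm(K), \]
and a null-homologous slice knot is deep exactly when $\gsm(K) > 0$.
\end{definition}

Our main result, Theorem~\ref{thm:main}, covers every $X$ with handles of index at most 2. If $\pi_1(Y) \to \pi_1(X)$ has a kernel, which is automatic unless $Y \cong \#^k S^1 \times S^2$, then \emph{every} pair $0 \le a \le b$ equals $(\gtop(K), \gsm(K))$ for some null-homotopic knot $K$ that is smoothly slice in $X$. If there is no kernel but $b_2(X)>0$, we still realize every pair $(0,b)$, and $\gh$ is unbounded. In the only remaining case $X$ is a homotopy 1-handlebody, and every slice knot has $\gh = 0$.

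Several earlier results are close to ours. Problem 1.95 of \cite{Kirby}, due to Akbulut, asks for a homology sphere $Y \neq S^3$ in which every null-homotopic knot that is slice in a contractible filling is shallow. McConkey, St.\ Clair, Wells and Zhang \cite{MSWZ} recently ruled out the $1/n$-surgeries on certain slice knots. We rule out every boundary of a contractible manifold without 3-handles and, in the locally flat category, every homology sphere. Hedden and Raoux \cite{HR2} found deep slice knots in some rational homology balls, as well as knots of unbounded PL collar genus in some homology spheres. Infinite families of deep slice knots in $S^2 \times D^2$ appear in \cite{DNPR}. Nagel, Orson, Park and Powell \cite{NOPP} showed that every $Y \ne S^3$ contains null-homotopic knots that are topologically concordant but not smoothly almost concordant.

We borrow the idea of doubling a belt circle from \cite{KR} (see also \cite{Yildiz}), that of applying $\tau$ to a covering link from \cite{NOPP}, and that of controlling iterated doubles by quasipositivity from Rudolph \cite{Rud93}. Our signature estimate is in the tradition of Casson--Gordon and Gilmer \cite{Gilmer}. Once an essential slice knot is available, the argument of \cite{KR} already gives one null-homotopic deep slice knot. The work here lies in computing the genera. As pointed out in \cite[\S 2]{KR}, a surface of positive genus need not lift to the universal cover. We instead take its whole preimage in a finite cover, and then use blow-ups to move the boundary of this preimage into a 3-ball.

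\subsection{Outline}
Section~\ref{sec:non} deals with the exceptional manifolds. In Section~\ref{sec:exist} we state and prove the main theorem. Section~\ref{sec:top} removes the hypothesis on handles for locally flat disks in simply connected manifolds. We have not been able to remove it in the smooth category, and we discuss this in Section~\ref{sec:questions}.

\subsection{Conventions}
Manifolds and surfaces are compact and oriented. The 4-manifold $X$ is connected, has connected nonempty boundary $Y$, and is smooth except in Section~\ref{sec:top}. We say that $X$ \emph{has no 3-handles} if it has a handle decomposition with all indices at most 2. \emph{Slice} means smoothly slice, with no condition on the homology class of the disk. A knot is \emph{essential} if it is not null-homotopic, and \emph{local} if it lies in a 3-ball. We set $\#^0 S^1 \times S^2 = S^3$.

Framings of null-homologous knots are measured against the Seifert framing, and a \emph{negative} full twist in a band lowers its framing by one. The invariant $\tau$ of \cite{OS03} equals $1$ on the right-handed trefoil. We freely use geometrization, including the residual finiteness of 3-manifold groups \cite{Hempel}, and the existence of normal bundles for locally flat surfaces \cite[\S 9.3]{FQ}.

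\section{Nonexistence in homotopy 1-handlebodies}\label{sec:non}

Call $X$ a \emph{homotopy 1-handlebody} if it is homotopy equivalent to a wedge of circles and $\pi_1(Y) \to \pi_1(X)$ is an isomorphism. The standard example $\natural^k S^1 \times B^3$ has no deep slice knots \cite[Prop.\ 2.1]{KR}, and the same general position argument gives the following.

\begin{proposition}\label{prop:exceptional}
If $K$ is slice in a homotopy 1-handlebody $X$, then $\gh(K) = 0$.
\end{proposition}

\begin{proof}
Embed a wedge of circles $\Gamma$ in the interior of $X$ by a homotopy equivalence, missing the slice disk. Let $W$ be the complement of an open regular neighborhood of $\Gamma$, so that $W$ contains the disk. Both boundary components of $W$ include by isomorphisms onto $\pi = \pi_1(W) \cong \pi_1(X)$. Excision gives $H_*(W, \partial \nu(\Gamma); \ZZ\pi) = 0$, and duality then gives $H_*(W, Y; \ZZ\pi) = 0$. So $W$ is an $h$-cobordism.
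\end{proof}

The next lemma collects standard facts that we will use to recognize this case.

\begin{lemma}\label{lem:iso}
Suppose that $\pi_1(Y) \to \pi_1(X)$ is an isomorphism. Then $Y \cong \#^k S^1 \times S^2$, the map $H_2(X) \to H_2(X,Y)$ is an isomorphism, and the intersection form of $X$ is unimodular. If moreover $X$ has no 3-handles and $b_2(X)=0$, then $X$ is a homotopy 1-handlebody.
\end{lemma}

\begin{proof}
The classifying map $Y \to B\pi_1(Y)$ extends over $X$, so it kills $[Y]$. If $Y$ had an irreducible summand $Y_1 \ne S^3$, then $[Y]$ would map to a generator of the nonzero group $H_3(\pi_1(Y_1))$. Hence $Y \cong \#^k S^1 \times S^2$.

The map $H_3(X,Y) \to H_2(Y)$ is dual to the isomorphism $H^1(X) \to H^1(Y)$, and $H_1(Y) \to H_1(X)$ is injective. Therefore $H_2(X) \cong H_2(X,Y) \cong H^2(X)$. Since $H_1(X)$ is free, the form is unimodular. Finally, a finite 2-complex with free fundamental group is homotopy equivalent to a wedge of circles and 2-spheres \cite[Prop.\ 3.3]{Wall}, and there are no 2-spheres if $b_2 = 0$.
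\end{proof}

\section{Existence of slice knots with prescribed collar genus}\label{sec:exist}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $X$ have no 3-handles, and let $\iota \colon \pi_1(Y) \to \pi_1(X)$ be induced by inclusion.
\begin{enumerate}
\item Suppose that $\iota$ is not injective, as is always the case unless $Y \cong \#^k S^1 \times S^2$. Then for all integers $0 \le a \le b$ there is a null-homotopic knot $K \subset Y$, slice in $X$ via a null-homologous disk, with
\[ \gh(K) = \gtop(K) = a \qquad \text{and} \qquad \gsm(K) = b. \]
\item Suppose that $\iota$ is injective and $b_2(X) > 0$. Then for every $b \ge 0$ there is a null-homotopic knot $K$, slice in $X$, with $\gtop(K) = 0$ and $\gsm(K) = b$. Moreover, $\gh$ is unbounded on the null-homotopic knots that are slice in $X$.
\item Suppose that $\iota$ is injective and $b_2(X) = 0$. Then $X$ is a homotopy 1-handlebody, and $\gh(K) = 0$ for every knot $K$ that is slice in $X$.
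\end{enumerate}
\end{theorem}

The set of pairs in (1) is as large as it can be, since $\gtop \le \gsm$. The manifolds of \cite[Thm.\ 3.1]{KR} have $b_2>0$, so they fall under (1) or (2).

Turned upside down, $X$ is built on $Y \times I$ from handles of index at least 2. So $\iota$ is onto, its kernel is normally generated by the belt circles of the 2-handles, and the cocores generate $H_2(X,Y)$. Part (3) and the aside in (1) now follow from Section~\ref{sec:non}. Before proving the rest we note two consequences.

\begin{corollary}
A Stein domain of complex dimension two has a deep slice knot if and only if it is not diffeomorphic to any $\natural^k S^1 \times B^3$. In that case it has, for each $b \ge 1$, a deep slice knot with $\gtop = 0$ and $\gsm = b$.
\end{corollary}

\begin{proof}
Stein domains have no 3-handles, and every Stein domain bounded by $\#^k S^1 \times S^2$ is diffeomorphic to $\natural^k S^1 \times B^3$ by a theorem of Eliashberg \cite[Ch.\ 16]{CE}. Apply Theorem~\ref{thm:main}(1) and \cite[Prop.\ 2.1]{KR}.
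\end{proof}

\begin{corollary}
If $X$ is contractible, has no 3-handles and has boundary other than $S^3$, then every pair $0 \le a \le b$ is realized by a null-homotopic knot that is slice in $X$. \qed
\end{corollary}

All of our slice disks come from one familiar source.

\begin{observation}\label{obs:sat}
Let $C \subset Y$ bound a disk $\Delta \subset X$, and frame $C$ by $\Delta$. Then $\nu(C)$ is a standard solid torus in the boundary of $\nu(\Delta) \cong D^2 \times D^2$. A knot in $\nu(C)$ that is slice in this 4-ball is slice in $X$. Its disk represents $w[\Delta] \in H_2(X,Y)$, where $w$ is the winding number.
\end{observation}

Part (1) of the theorem reduces to a statement about 3-manifolds.

\begin{proposition}\label{prop:essential}
Let $\gamma$ be an essential framed knot in a closed 3-manifold $Y$, let $V = \nu(\gamma)$, and let $0 \le a \le b$. There is a knot $K \subset V$ with $\gh(K) = \gtop(K) = a$ and $\gsm(K) = b$ in $Y$, such that $K$ is null-homotopic in $V$ and becomes a ribbon knot under the standard embedding $V \subset S^3$.
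\end{proposition}

For $b=0$ take the unknot. The next three subsections treat $b \ge 1$.

\subsection{The knots}\label{sub:knots}

Let $A_r$ be the unknotted annulus with framing $-r$, so that $A_1$ is the positive Hopf band. A framed knot $C$ determines an annulus in $\nu(C)$. Plumb $A_r$ onto it along a cross-cut, that is, attach a short band with $r$ negative full twists arching from one edge of the annulus to the other. We call this the \emph{clasp band}, and we denote the resulting genus one surface by $S_r(C)$. Its boundary is null-homotopic in $\nu(C)$, and is unknotted if $C$ is a $0$-framed unknot. We always frame $\partial S_r(C)$ by $S_r(C)$. The positive Whitehead double is $\Wh(C) = \partial S_1(C)$.

Recall that $\nu(C) \times I$ is a kinky handle with one kink, with framed attaching circle $\Wh(C) \times \{1\}$ and framed tip circle $C \times \{0\}$. Stacking four of these shows that $\Wh^4(C)$ is the attaching circle of a Casson tower of height 4 in $\nu(C) \times I$. By Cha and Powell \cite[Thm.\ A]{CP}, the attaching circle of such a tower bounds a locally flat disk inside the tower. Hence
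\begin{equation}\label{eq:flat}
\Wh^4(C) \text{ bounds a locally flat disk in } \nu(C) \times I.
\end{equation}

Our knot depends on two positive integers $r$ and $m$. Use the framing to write $V = S^1 \times D^2$. Choose disjoint solid tori $V_i = S^1 \times D_i \subset V$ with cores $\gamma_i$ and product framings, for $i = 1, \dots, b$. Put
\[
S_i = S_r(\gamma_i), \qquad J_i = \partial S_i, \qquad
C_i = \begin{cases} J_i & \text{if } i \le a,\\ \Wh^3(J_i) & \text{if } i > a, \end{cases} \qquad F_i = S_1(C_i).
\]
Thus $F_i$ is a genus one surface in a thin neighborhood of $J_i$. We arrange that the clasp bands of $S_1, \dots, S_b$ lie in one \emph{slab} $(\text{arc}) \times D^2$ of $V$, and that all later plumbings happen outside it. For each $i<b$ fix an orientation-compatible band from $F_i$ to $F_{i+1}$ in $V$, outside the slab, with these bands disjoint from each other and meeting the $F_j$ only in their feet. Add $m$ negative full twists to each of them. The result is a genus $b$ surface $F$, and we set $K = \partial F$.

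Since each $J_i$ is null-homotopic in $V$, so is every loop in $F$. In the standard embedding $V \subset S^3$ the knots $\partial F_i$ form an unlink, so $K$ is ribbon there. The surface $F$ shows that $\gsm(K) \le b$.

We can also build a locally flat surface $F^{\flat} \subset Y \times [0,1]$ of genus $a$ bounded by $K \times \{1\}$. In $V_i \times [0,\frac12]$ take a pushed-in copy of $F_i$ if $i \le a$, and the disk given by \eqref{eq:flat} if $i > a$. Then add the $b-1$ bands in $Y \times [\frac12, 1]$. So $\gtop(K) \le a$.

We will need to know how $S_i$ lifts to the $d$-fold cyclic cover $\wt V_i$ of $V_i$, for $d \ge 2$. Its preimage $\wt S_i$ is an annulus with $d$ clasp bands. The boundary is a necklace of $d$ lifts $c_1, \dots, c_d$ of $J_i$, and the two edges of the $j$-th clasp band belong to $c_j$ and $c_{j+1}$, with indices mod $d$. For $r = 0$ this would be a $0$-framed unlink. A negative full twist in the $j$-th band lowers the framings of $c_j$ and $c_{j+1}$ by one and raises their linking number by one. So the linking matrix of the necklace in $\wt V_i$ is
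\begin{equation}\label{eq:lk}
r\,(T + T^{-1} - 2),
\end{equation}
where $T$ is the cyclic shift.

\subsection{The smooth genus}\label{sub:smooth}

By Baader and Ishikawa \cite{BI}, a possibly disconnected surface in $S^3$ is \emph{quasipositive} if and only if it is isotopic to the ribbon of a Legendrian graph. We use four properties.
\begin{enumerate}
\item[(Q1)] The annuli $A_r$ with $r \ge 1$ are quasipositive. So are split unions, boundary connected sums and plumbings of quasipositive surfaces \cite{Rud98}.
\item[(Q2)] Incompressible subsurfaces of quasipositive surfaces are quasipositive \cite{Rud92}.
\item[(Q3)] Attach finitely many disjoint, orientation-compatible bands to a quasipositive surface. The result is quasipositive once sufficiently many negative full twists are added to each band.
\item[(Q4)] If a knot bounds a quasipositive surface of genus $g$, then its $\tau$-invariant is $g$ \cite{Liv}.
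\end{enumerate}
To see (Q3), view the surface as a thin ribbon of a Legendrian graph. Extend the cores of the bands until they end on the graph, and approximate them by Legendrian arcs. The ribbon of the enlarged graph differs from the desired surface only by full twists in the new bands, and each stabilization of an arc adds one negative full twist.

We also need a special case of the relative adjunction inequality.

\begin{lemma}\label{lem:tau}
Let $Y'$ be a closed 3-manifold and $W = (Y' \times I) \mathbin{\#} \ell\, \overline{\mathbb{CP}}{}^2$ with $\ell \ge 0$. Suppose that a local knot $K^* \subset Y' \times \{1\}$ bounds a smooth surface $\Sigma^* \subset W$ that meets each exceptional sphere algebraically zero times. Then $\tau(K^*) \le g(\Sigma^*)$.
\end{lemma}

\begin{proof}
Hedden and Raoux \cite[Thm.\ 1]{HR1} prove the following. Let $\Sigma \subset W$ be a cobordism from a null-homologous knot $K_1$ in the incoming end to a null-homologous knot $K_2$ in the outgoing end, and let $F_{W,\mathfrak t}(x) = y \neq 0$ on $\widehat{HF}$. Then
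\[ \langle c_1(\mathfrak t), [\Sigma] \rangle + [\Sigma]^2 + 2\big(\tau_y(K_2) - \tau_x(K_1)\big) \le 2g(\Sigma), \]
where $[\Sigma]$ is closed up with Seifert surfaces.

Choose a torsion Spin$^c$ structure $\mathfrak s$ on $Y'$. Then $\widehat{HF}(Y', \mathfrak s) \ne 0$, because $HF^\infty(Y', \mathfrak s) \neq 0$ \cite{Lidman}. Extend $\mathfrak s$ to $\mathfrak t$ on $W$ so that $c_1(\mathfrak t)$ is $\pm 1$ on each exceptional sphere. By the blow-up formula \cite{OS06}, $F_{W, \mathfrak t}$ is an isomorphism.

Let $K_1$ be an unknot, let $K_2 = K^*$, and let $\Sigma$ be $\Sigma^*$ tubed to a small disk bounded by $K_1$. The class $[\Sigma]$ comes from $H_2(Y')$, so the first two terms vanish. Additivity under connected sum \cite[\S 2.2]{HR1} gives $\tau_x(K_1) = 0$ and $\tau_y(K^*) = \tau(K^*)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Fix $r \ge 1$. If $m$ is large enough, then $\gsm(K) \ge b$.
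\end{lemma}

\begin{proof}
By residual finiteness there is a finite regular cover $Y' \to Y$, of degree $N$ say, such that $\gamma$ has order $d \ge 2$ in the deck group. Each component of the preimage of $V$ is a $d$-fold cover of $V$. The preimage $\wt F$ of $F$ consists of $N$ copies of $F$.

\emph{Step 1: opening the necklaces.}
In each component of the preimage of $V$ choose one lift of the slab. Around each of the $b$ clasp bands in it place $r$ small parallel circles. These circles form an unlink disjoint from $\wt F$, so they have linking number zero with every component of $\partial \wt F$. Attach $(-1)$-framed 2-handles to $Y' \times I$ along all of them. This gives a manifold $W$ as in Lemma~\ref{lem:tau}. When we identify its upper boundary with $Y'$ by blowing down, each encircled clasp band receives $r$ positive full twists and becomes untwisted. Let $F'$ be the image of $\wt F$, and let $S'$ be the image of a component of the preimage of some $S_i$.

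In a chosen slab, the two arcs of $\partial S'$ are no longer hooked together. They can be pulled back, one to each side of a meridian disk in the middle of the slab. The surface $F'$ meets the slab only in a thin neighborhood of such arcs. So after an isotopy $F'$ misses a meridian disk in every component of the preimage of $V$. It therefore lies in a union of disjoint balls, and hence in a single ball $B \subset Y'$.

\emph{Step 2: $F'$ is quasipositive in $B$.}
Each $S'$ can be compressed along the disk spanned by its untwisted clasp band, which does not change its framed boundary. The result $R$ is a disk with $d-1$ copies of $A_r$ plumbed on along disjoint cross-cuts, that is, a boundary connected sum of $d-1 \ge 1$ copies of $A_r$. The various surfaces $R$ lie in disjoint balls.

Consider the operation that replaces a surface by a collar of its boundary and then plumbs $A_1$ onto each annulus of this collar. By (Q1) and (Q2), it takes quasipositive surfaces without disk components to surfaces of the same kind. Apply it once to $R$ if $i \le a$, and four times if $i > a$. This produces exactly the images of the corresponding lifts of $F_i$. By (Q1) the union of all these images is quasipositive.

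We obtain $F'$ from this union by attaching the lifts of the $b-1$ bands. So $F'$ is quasipositive for large $m$, by (Q3). Using (Q3) again, join the $N$ components of $F'$ by $N-1$ more bands in $B$ to get a connected quasipositive surface. It has genus $Nb$ and its boundary is a local knot $K^*$. By (Q4), $\tau(K^*) = Nb$.

\emph{Step 3: the bound.}
Let $K$ bound a smooth connected surface of genus $g$ in $Y \times I$. Its preimage in $Y' \times I \subset W$ has Euler characteristic $N(1-2g)$ and no closed components. Extend it to the upper boundary of $W$ and add the $N-1$ bands. The resulting surface has connected boundary $K^*$, so it is connected, and its genus is $Ng$. By the linking numbers in Step 1, it meets each exceptional sphere algebraically zero times. Lemma~\ref{lem:tau} gives $Nb \le Ng$.
\end{proof}

\subsection{The topological genus}\label{sub:top}

We use signatures twisted by a representation of $\pi = \pi_1(Y)$. The part of the representation on which $\gamma$ acts trivially will contribute nothing, so for a sharp bound we need that part to be small.

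\begin{lemma}\label{lem:rep}
For every $\varepsilon > 0$ there is a representation $\alpha \colon \pi \to GL_n(\ZZ)$ with finite image such that
\begin{enumerate}
\item[(i)] the eigenvalue $1$ of $\alpha(\gamma)$ has multiplicity at most $\varepsilon n$;
\item[(ii)] $\alpha \otimes (-1)^{\psi} \cong \alpha$ over $\CC$ for every homomorphism $\psi \colon \pi \to \ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H = (H_1(Y)/\text{torsion}) \otimes \ZZ/2$. Every character $(-1)^\psi$ factors through $H$.

If $\gamma$ has infinite order, choose a finite quotient of $\pi$ through which $\pi \to H$ factors and in which $\gamma$ has order at least $1/\varepsilon$. Its regular representation satisfies (i) and (ii).

If $\gamma$ has finite order, it is conjugate into a finite free factor $G$ of $\pi$, and $G$ acts freely and orthogonally on $S^3$. So $G$ has a complex representation in which no nontrivial element has eigenvalue $1$. Realize it over a number field, restrict scalars to $\mathbb Q$, and choose an invariant lattice. Pull this back along the projection $\pi \to G$ and tensor with the regular representation of $H$, on which $\gamma$ acts trivially. The result satisfies (ii), and $1$ is not an eigenvalue of $\alpha(\gamma)$.
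\end{proof}

\begin{lemma}\label{lem:top}
If $r$ is large enough, then $\gh(K) \ge a$ for every $m$.
\end{lemma}

\begin{proof}
We may assume $a \ge 1$. Choose $\varepsilon < 1/(2a)$, take $\alpha$ as in Lemma~\ref{lem:rep}, and give $\CC^n$ an invariant hermitian inner product. Let $r$ be so large that
\begin{equation}\label{eq:r}
4r\,|1-z|^2 > 1 \quad \text{for every eigenvalue } z \ne 1 \text{ of } \alpha(\gamma).
\end{equation}

Suppose that $K$ bounds a locally flat connected surface of genus $g$ in an $h$-cobordism. Glue this to $(Y \times [0,1], F^\flat)$ along $(Y \times \{1\}, K)$. We get an $h$-cobordism $M$, with ends $Y_0 = Y \times \{0\}$ and $Y_1$, containing a closed surface $\Sigma$ of genus $a+g$. As $H_2(M)$ comes from the boundary, $\Sigma$ has trivial normal bundle. Let $E$ be its exterior.

Since $H_*(M, Y_0) = 0$, the group $H_1(E, Y_0) \cong H_2(M,E)$ is infinite cyclic, generated by a meridian. This defines $\phi \colon \pi_1(E) \to \ZZ$, which is $1$ on meridians and vanishes on $\pi_1(Y_0)$. Regard $\alpha$ as a local system on $M$, and put $\beta = \alpha \otimes (-1)^\phi$ on $E$. We estimate the hermitian intersection form $Q$ on $H_2(E; \CC^n_\beta)$ in three ways.

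\emph{Step 1: the rank of $Q$ is at most $2n(a+g)$.}
The form vanishes on classes coming from $Y_0$, so its rank is at most $\dim H_2(E, Y_0; \CC^n_\beta)$. The system $\beta$ is integral and agrees with $\alpha$ modulo 2. By universal coefficients, this dimension is at most that of
\[ H_2(E, Y_0; (\FF_2^n)_\alpha) \cong H_3(M, E; (\FF_2^n)_\alpha) \cong H_1(\Sigma; (\FF_2^n)_\alpha). \]
The first isomorphism holds because $Y_0 \to M$ is a homotopy equivalence, and the second is the Thom isomorphism. Finally, $\Sigma$ has a cell structure with $2(a+g)$ one-cells.

\emph{Step 2: the signature of $Q$ is zero.}
On $Y_0$ and $Y_1$ the system $\beta$ is isomorphic to $\alpha$, by (ii). On the remaining boundary component $\Sigma \times S^1$ the circle acts by $-1$, so $\beta$ is preserved by a reflection of $S^1$. Glue two copies of $E$ along $\Sigma \times S^1$ by this reflection, and cap off the other boundary components with two copies of $-M$. This gives a closed oriented 4-manifold $Z$ with a unitary local system of rank $n$.

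The twisted signature of $Z$ is $n \sign(Z)$. For smooth manifolds this follows from the index theorem. The topological case follows because both sides are bordism invariants, and smooth and topological oriented bordism agree rationally. The twisted and untwisted signatures of $M$ vanish, and $\sign(E) = \sign(M) - \sign(\Sigma \times D^2) = 0$. Novikov additivity now gives $2 \sign(Q) = n \sign(Z) = 0$.

\emph{Step 3: $Q$ is definite on a subspace of dimension at least $2a(1-\varepsilon)n$.}
For $i \le a$ let $E_i = E \cap (V_i \times [0, \frac12])$, the exterior of the pushed-in $F_i$. On $E_i$ the system $\beta$ is an orthogonal sum of rank one systems $\CC_z$, one for each eigenvalue $z$ of $\alpha(\gamma)$ counted with multiplicity. On $\CC_z$ the curve $\gamma_i \times \{0\}$ acts by $z$ and a meridian acts by $-1$.

Let $d \ge 2$ be the order of $\alpha(\gamma)$, and let $\wt F_i$ be the preimage of $F_i$ in the $d$-fold cover $\wt V_i$. Let $\Xi$ be the double cover of $\wt V_i \times [0, \frac12]$ branched along the pushed-in $\wt F_i$ and trivial over $\wt V_i \times \{0\}$. The group $\ZZ/d \times \ZZ/2$ acts on $\Xi$. Its $(z,-1)$-eigenspace in $H_2(\Xi; \CC)$ is $H_2(E_i; \CC_z)$, with the same intersection form up to a positive factor.

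The manifold $\Xi$ is the union of two copies of $\wt V_i \times I$ along a thickening of $\wt F_i$. A curve $u \subset \wt F_i$ is null-homologous in $\wt V_i$, so it bounds in both copies. The difference of these two chains is a class in $H_2(\Xi)$ that is negated by $\ZZ/2$. It is well defined and natural under $\ZZ/d$, since $H_2(\wt V_i) = 0$. Up to a universal sign, the classes of $u$ and $v$ have intersection number $\lk(u, v^+) + \lk(u^+, v)$. This is the usual formula for double branched covers of $B^4$ \cite{Kauffman}, and it applies after embedding $\wt V_i$ in $S^3$.

A basis of $H_1(\wt F_i)$ is given by the $d$ lifts of the core of the Hopf band in $F_i$ together with $c_1, \dots, c_d$. With suitable orientations, \eqref{eq:lk} shows that the form is
\[
\begin{pmatrix} -2 & 1 \\ 1 & 2r(T + T^{-1} - 2) \end{pmatrix},
\qquad \text{which is} \qquad
\begin{pmatrix} -2 & 1 \\ 1 & -2r|1-z|^2 \end{pmatrix}
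\]
on the $z$-eigenspace of $T$. By \eqref{eq:r} this matrix is negative definite for $z \ne 1$, and by (i) there are at least $(1-\varepsilon)n$ such eigenvalues. Classes supported in different $E_i$ are orthogonal. A subspace on which the form is definite injects into $H_2(E; \CC_\beta^n)$, so Step 3 follows.

By Steps 2 and 3, the rank of $Q$ is at least $4a(1-\varepsilon)n$. Step 1 then yields $g \ge a - 2a\varepsilon > a-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:essential}]
Choose $r$ as in Lemma~\ref{lem:top}, and then $m$ as in Lemma~\ref{lem:smooth}. The upper bounds and the other properties of $K$ were checked in Section~\ref{sub:knots}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Case 1]
Since $\iota$ has a kernel, the belt circle $\gamma$ of some 2-handle is essential in $Y$. Frame it by the cocore and take $K$ from Proposition~\ref{prop:essential}. This knot has winding number zero, so Observation~\ref{obs:sat} gives it a null-homologous slice disk in $X$.
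\end{proof}

\begin{remark}\label{rem:anyX}
The handle decomposition was only used to find $\gamma$. The conclusion of Theorem~\ref{thm:main}(1) holds for every smooth $X$ in which some essential knot is slice.
\end{remark}

\subsection{Injective boundary}\label{sub:inj}

When $\iota$ is injective no essential knot is slice, and we use the intersection form instead. We need two formulas for a knot $J \subset S^3$. Hedden \cite{Hedden} showed that the positive Whitehead double of $J$ with framing $t$ has $\tau = 1$ if $t < 2\tau(J)$. Hom \cite[Thm.\ 1]{Hom} showed that if $\tau(J) \ne 0$, then there is a sign $\epsilon = \pm 1$, depending only on $J$, such that the cables of $J$ satisfy
\begin{equation}\label{eq:hom}
\tau(J_{p,q}) = p\,\tau(J) + \tfrac12 (p-1)(q - \epsilon).
\end{equation}

\begin{proposition}\label{prop:framed}
Suppose that a null-homotopic knot $J \subset Y$ bounds a smooth disk in $X$ that induces a framing $t \ne 0$.
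\begin{enumerate}
\item[(a)] If $Y \cong \#^k S^1 \times S^2$, or if $J$ is local, then for every $b \ge 1$ some knot $K \subset \nu(J)$ is slice in $X$ and has $\gtop(K) = 0$ and $\gsm(K) = b$.
\item[(b)] If $Y \cong \#^k S^1 \times S^2$, then $\gh$ is unbounded on the knots in $\nu(J)$ that are slice in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first embed $\nu(J)$ in $S^3$, preserving the Seifert framing, in such a way that the image $\overline K$ of any knot $K \subset \nu(J)$ satisfies $\tau(\overline K) \le \gsm(K)$. If $J$ is local, use the ball containing it and Lemma~\ref{lem:tau} with $\ell = 0$. If $Y = \partial(\natural^k S^1 \times B^3)$, cancel the 1-handles by 2-handles attached away from $\nu(J)$. This embeds the collar $Y \times I$ in $B^4$, with $\nu(J) \times \{1\}$ in the boundary, and the 4-ball genus bound of \cite{OS03} applies.

In the second situation we also have
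\begin{equation}\label{eq:sig}
|\sigma(\overline K)| \le 2\gh(K).
\end{equation}
Indeed, the far end of an $h$-cobordism on $Y$ has free fundamental group, so it can be filled with $\natural^k S^1 \times B^3$. Attaching the same 2-handles to $Y$ then gives a contractible manifold with boundary $S^3$. This is homeomorphic to $B^4$ \cite{Freedman}, and Murasugi's signature bound holds for locally flat surfaces.

For (b), the cables $J_{p, pt+1}$ are slice in $X$ by Observation~\ref{obs:sat}. For even $p$ the signature of $\overline J_{p,pt+1}$ is that of the torus knot $T_{p,pt+1}$ \cite{Litherland}. Since $t \ne 0$, it tends to infinity in absolute value \cite{GLM}. Now apply \eqref{eq:sig}.

For (a), we first arrange that $t \ne 2\tau(\overline J)$. If equality holds, then $\tau(\overline J) \ne 0$. The cables $J_{2,2t+1}$ and $J_{2,2t-1}$ both bound disks in $X$ that induce the framing $4t$. By \eqref{eq:hom} their images in $S^3$ have different $\tau$-invariants, so we can replace $J$ by one of them. After reversing the orientation of $X$ if necessary, we may then assume that $t < 2\tau(\overline J)$.

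Frame $J$ by $t$ and put $J' = \Wh^4(J)$. Four applications of Hedden's formula give $\tau(\overline{J'}) = 1$. The knot $J'$ is slice in $X$ by Observation~\ref{obs:sat}, and it bounds a locally flat disk in the collar by \eqref{eq:flat}. Both disks induce the Seifert framing, because $J'$ has winding number zero in $\nu(J)$. So the cable $K = J'_{b,1}$ is slice in $X$ and has $\gtop(K) = 0$. Joining $b$ parallel copies of the genus one Seifert surface of $J'$ by $b-1$ bands shows that $\gsm(K) \le b$. By \eqref{eq:hom}, $\gsm(K) \ge \tau(\overline K) \ge b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Case 2]
Here $\iota$ is an isomorphism, so all belt circles are null-homotopic. By Lemma~\ref{lem:iso}, $Y \cong \#^k S^1 \times S^2$, and the cocores give generators $e_j$ of $H_2(X,Y) \cong H_2(X)$, on which the intersection form is nonzero. Hence some $e_j$ or some $e_j + e_{j'}$ has nonzero square. This class is represented by a cocore, or by a band sum of two cocores. The boundary of that disk is null-homotopic, and the induced framing is minus the square of the class. Proposition~\ref{prop:framed} applies, and every knot it produces is null-homotopic because $J$ is. This completes the proof of Theorem~\ref{thm:main}.
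\end{proof}

\section{Locally flat disks need no handles}\label{sec:top}

If we only ask for locally flat slice disks, then the simply connected case can be settled with no hypothesis on handles.

\begin{theorem}\label{thm:topological}
Let $X$ be a simply connected topological 4-manifold that is not homeomorphic to $B^4$. Then $\gh$ is unbounded on the null-homotopic knots in $Y$ that bound locally flat disks in $X$. If $Y \ne S^3$, then for all $0 \le a \le b$ one of these knots has $\gh = \gtop = a$ and $\gsm = b$.
\end{theorem}

Every homology sphere bounds a contractible topological 4-manifold \cite{Freedman}. So the locally flat version of Akbulut's problem has a negative answer.

The proof uses a second result of Cha and Powell \cite[Thm.\ C]{CP}. Suppose that a Casson tower of height 2 is embedded in $X$ with its attaching circle in $Y$. If its second stage lies in a simply connected codimension zero submanifold of the closed complement of its first stage, then the attaching circle bounds a locally flat disk in $X$.

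\begin{proof}[Proof of Theorem~\ref{thm:topological}]
Suppose first that $Y \ne S^3$. Choose an essential knot $\gamma$ with any framing, and let $K$ be the knot of Proposition~\ref{prop:essential}. Take a collar $Y \times [0,2]$ of $\partial X = Y \times \{2\}$. Each $\partial F_i = \Wh(C_i)$ bounds a kinky handle in $Y \times [1,2]$ with tip circle $C_i \times \{1\}$. The $b-1$ bands join these into a single kinky handle with attaching circle $K$.

Each $C_i$ is null-homotopic in $V_i$, so it bounds a kinky handle in $V_i \times [0,1]$. This handle induces the Seifert framing, because $H_2(V_i) = 0$, and the $b$ handles are disjoint. We have built a Casson tower of height 2 whose second stage lies in the simply connected manifold $X \setminus (Y \times (1,2])$. So $K$ bounds a locally flat disk in $X$.

Now let $Y = S^3$, and close up $X$ with a 4-ball. We use Freedman's classification and his construction of the models \cite{Freedman}. The closed manifold has $b_2 > 0$, and it is the union of a contractible piece and a handlebody with one 0-handle and some 2-handles. Identify $X$ with the complement of the open 0-handle. A core, or a band sum of two cores, is then a locally flat disk in $X$ that induces a nonzero framing. The proof of Proposition~\ref{prop:framed}(b) applies to this disk without change.
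\end{proof}

\section{Speculation and questions}\label{sec:questions}

\subsection{What remains of the classification}

One would like Theorem~\ref{thm:topological} to hold with smooth disks for every smooth simply connected $X$ other than a homotopy ball. We have not proved this. By Remark~\ref{rem:anyX} and Proposition~\ref{prop:framed}, all that is missing is a single embedded disk.

\begin{question}
Let $X$ be smooth and simply connected. If $Y \neq S^3$, is some essential knot slice in $X$? If $Y = S^3$ and $b_2(X) > 0$, does $X$ contain a properly embedded disk whose class has nonzero square?
\end{question}

Some caution is in order, since a given class in a simply connected 4-manifold need not be represented by a PL sphere \cite{LL}.

We also do not decide whether a homotopy 1-handlebody can have a knot that is deep slice in the original sense. Such a knot would show that the manifold is not diffeomorphic to $\natural^k S^1 \times B^3$, and by Proposition~\ref{prop:exceptional} no invariant of concordance in $h$-cobordisms can detect it.

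\subsection{More questions}

In Case 2 we realize fewer pairs than in Case 1, and we do not know whether this is forced.

\begin{question}
Which pairs $(\gtop, \gsm)$ are realized by knots that are slice in a punctured $\mathbb{CP}^2$?
\end{question}

Finally, \cite[\S 5.2]{KR} asks which handlebodies have \emph{local} deep slice knots. Let $X$ be the trace of a framed link $L \subset S^3$. Removing the open 0-handle, together with a tube to the boundary that avoids the cores, does not change the diffeomorphism type of $X$. It turns the cores into slice disks for a local link in $Y$. If the linking matrix of $L$ is nonzero, a core or a band sum of two cores induces a nonzero framing. Proposition~\ref{prop:framed}(a) then gives local slice knots with $\gtop = 0$ and any prescribed $\gsm$. At the other extreme, if $L$ is a $0$-framed slice link, then $X$ embeds in $S^4$ and has no local deep slice knots by \cite[Prop.\ 2.4]{KR}.

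\begin{question}
Does the trace of every non-slice link with zero linking matrix have a local deep slice knot?
\end{question}

\begin{thebibliography}{MSWZ26}

\bibitem[BI09]{BI} S. Baader and M. Ishikawa, \emph{Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009), 285--305.

\bibitem[CE12]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

\bibitem[CP16]{CP} J. C. Cha and M. Powell, \emph{Casson towers and slice links}, Invent. Math. \textbf{205} (2016). arXiv:1411.1621.

\bibitem[DNPR18]{DNPR} C. W. Davis, M. Nagel, J. Park and A. Ray, \emph{Concordance of knots in $S^1 \times S^2$}, J. Lond. Math. Soc. (2) \textbf{98} (2018).

\bibitem[FQ90]{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[Fre82]{Freedman} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

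\bibitem[Gil82]{Gilmer} P. M. Gilmer, \emph{On the slice genus of knots}, Invent. Math. \textbf{66} (1982).

\bibitem[GLM81]{GLM} C. McA. Gordon, R. A. Litherland and K. Murasugi, \emph{Signatures of covering links}, Canad. J. Math. \textbf{33} (1981).

\bibitem[Hed07]{Hedden} M. Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. \textbf{11} (2007).

\bibitem[Hem87]{Hempel} J. Hempel, \emph{Residual finiteness for 3-manifolds}, in Combinatorial group theory and topology, Ann. of Math. Stud. 111, 1987.

\bibitem[Hom14]{Hom} J. Hom, \emph{Bordered Heegaard Floer homology and the tau-invariant of cable knots}, J. Topol. \textbf{7} (2014).

\bibitem[HR20]{HR1} M. Hedden and K. Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, arXiv:2009.05462.

\bibitem[HR23]{HR2} M. Hedden and K. Raoux, \emph{A 4-dimensional rational genus bound}, arXiv:2308.16853.

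\bibitem[Kau74]{Kauffman} L. H. Kauffman, \emph{Branched coverings, open books and knot periodicity}, Topology \textbf{13} (1974).

\bibitem[Kir97]{Kirby} R. Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), AMS, 1997.

\bibitem[KR21]{KR} M. R. Klug and B. M. Ruppik, \emph{Deep and shallow slice knots in 4-manifolds}, Proc. Amer. Math. Soc. Ser. B \textbf{8} (2021), 204--218.

\bibitem[Lid13]{Lidman} T. Lidman, \emph{On the infinity flavor of Heegaard Floer homology and the integral cohomology ring}, Comment. Math. Helv. \textbf{88} (2013).

\bibitem[Lit79]{Litherland} R. A. Litherland, \emph{Signatures of iterated torus knots}, in Topology of low-dimensional manifolds, Lecture Notes in Math. 722, 1979, 71--84.

\bibitem[Liv04]{Liv} C. Livingston, \emph{Computations of the Ozsv\'ath--Szab\'o knot concordance invariant}, Geom. Topol. \textbf{8} (2004).

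\bibitem[LL19]{LL} A. S. Levine and T. Lidman, \emph{Simply connected, spineless 4-manifolds}, Forum Math. Sigma \textbf{7} (2019).

\bibitem[MSWZ26]{MSWZ} R. McConkey, C. St.\ Clair, T. Wells and C. Zhang, \emph{Deeply slice knot detection via immersed curves}, arXiv:2606.30823.

\bibitem[NOPP19]{NOPP} M. Nagel, P. Orson, J. Park and M. Powell, \emph{Smooth and topological almost concordance}, Int. Math. Res. Not. (2019). arXiv:1707.01147.

\bibitem[OS03]{OS03} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003).

\bibitem[OS06]{OS06} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006).

\bibitem[Rud92]{Rud92} L. Rudolph, \emph{Constructions of quasipositive knots and links, III: A characterization of quasipositive Seifert surfaces}, Topology \textbf{31} (1992).

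\bibitem[Rud93]{Rud93} L. Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. \textbf{29} (1993).

\bibitem[Rud98]{Rud98} L. Rudolph, \emph{Quasipositive plumbing (constructions of quasipositive knots and links, V)}, Proc. Amer. Math. Soc. \textbf{126} (1998).

\bibitem[Wal65]{Wall} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. (2) \textbf{81} (1965).

\bibitem[Yil18]{Yildiz} E. Z. Yildiz, \emph{A note on knot concordance}, Algebr. Geom. Topol. \textbf{18} (2018), 3119--3128.

\end{thebibliography}

\end{document}
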